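# A short proof of the Mañé–Bochi dichotomy in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Rodriguez Hertz proved that a $C^1$-generic conservative diffeomorphism of a closed connected 3-manifold either has all Lyapunov exponents zero almost everywhere, or is ergodic, non-uniformly hyperbolic and coarsely partially hyperbolic. We give a short proof based on one elementary topological proposition and one Hopf argument. It uses neither the Avila–Bochi theorem nor the theory of accessibility and stable ergodicity, and it needs no new perturbation.

## 1. Introduction

Let $M$ be a closed connected 3-manifold with a normalized smooth volume form $m$, and let $\mathcal D=\mathrm{Diff}^1_m(M)$. Write $\lambda_1\ge\lambda_2\ge\lambda_3$ for the Lyapunov exponents of $f\in\mathcal D$. Their sum is zero.

**Theorem** (Rodriguez Hertz [RH]). *A generic $f\in\mathcal D$ satisfies one of the following.*

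1. *All Lyapunov exponents vanish almost everywhere.*
2. *The map $f$ is ergodic, its exponents are nonzero almost everywhere, and it is coarsely partially hyperbolic. The last condition means that $f$ or $f^{-1}$ has a dominated splitting $TM=E^u\oplus E^{cs}$ with $E^u$ uniformly expanded and $E^{cs}$ uniformly volume contracted.*

*In the second case the Oseledets splitting extends to a dominated splitting over $M$.*

### Known proofs

The proof in [RH] relies on two substantial ergodicity theorems. One is the theorem of Avila and Bochi [AB] that the Pesin region is generically null or a dense ergodic component. The other is the density of stable ergodicity for one-dimensional center [RRU].

Its main step excludes proper partially hyperbolic sets of positive volume. That step uses Journé's lemma, Haefliger's theorem on compact leaves, the decomposition into guts and interstices, and center plaque families. It treats three cases and ends with a Kupka–Smale theorem for strong manifolds.

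Avila, Crovisier and Wilkinson [ACW1] proved the dichotomy in every dimension. They combine [AB] with a localized, pointwise version of the Baraviera–Bonatti perturbation, built using towers and randomization. Their later accessibility theorem [ACW2, Theorem B] can replace the main step of [RH], at the cost of another perturbation construction. I know of no simpler proof than these.

### What is new

The theorem is not new, and our argument is specific to dimension three. The proof is simpler in two ways.

* **The main step becomes elementary.** Proposition 1 shows that, for a transitive $C^1$ map, every proper bisaturated set contains a periodic point. Dense orbits outside the set guide a pseudo-orbit inside it. There is no case distinction, and none of the tools listed for the main step of [RH] is needed.
* **One Hopf argument replaces both ergodicity theorems.** Given Proposition 1, Lemma 5 does the work of both [AB] and [RRU].

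Apart from classical theory, we quote four results, due to Bochi–Viana, Bonatti–Crovisier, Baraviera–Bonatti and Avila. All four already enter the proof in [RH], the second through [AB].

Several ideas are borrowed. Looking for periodic points on boundary leaves comes from [RRU, RH]. Lemma 3 uses recurrence in the manner of Brin [Br], and similar saturation statements appear in [Z, RH]. Lemma 5 follows ideas of Burns, Dolgopyat and Pesin [BDP]; see also [T, BMVW]. The generic continuity of Birkhoff averages, reproved in (G4), is due to [AB].

## 2. Background

### Domination

For $g\in\mathcal D$, let $D_l(g)$ be the set of points along whose whole orbit there is an invariant splitting $E^u\oplus E^{cs}$ with
$$\dim E^u=1,\qquad \|Dg^l|_{E^{cs}}\|\le\tfrac12\|Dg^l|_{E^u}\|.$$
Put $P_l(g)=D_l(g)\cap D_l(g^{-1})$. The following facts are standard [BDV, Appendix B].

* The set $\{(g,x):x\in D_l(g)\}$ is closed, and the splitting is unique and continuous on it.
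* We have $D_l(g)\subset D_{jl}(g)$ for $j\ge1$. If $D_l(f)=M$, then $D_{2l}(g)=M$ for $g$ near $f$.
* Over $P_l(g)$ there is a dominated splitting $E^u\oplus E^c\oplus E^s$ into lines.

At a point of $D_l(g)$, let $u_n=\|Dg^{ln}|_{E^u}\|$ and let $J_n$ be the Jacobian of $Dg^{ln}|_{E^{cs}}$. Volume preservation gives $C^{-1}\le u_nJ_n\le C$, and domination gives $J_n\le4^{-n}u_n^2$. Hence $u_n^3\ge4^n/C$. So $E^u$ is uniformly expanded and $E^{cs}$ is uniformly volume contracted. In particular, **if $D_l(f)=M$, then $f$ is coarsely partially hyperbolic.**

Each $x\in D_l(g)$ has a strong unstable leaf $W^u(x)$. This is a complete $C^1$ curve whose points approach the orbit of $x$ exponentially in backward time. Local leaves depend continuously on $(g,x)$ [HPS]. Points of $P_l(g)$ also have strong stable leaves $W^s(x)$. The word *leaf* always refers to these curves.

A set is *bisaturated* if it is a nonempty compact invariant subset of some $P_l(g)$ and contains both leaves of each of its points. By invariance, it suffices that it contain the local leaves.

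### Absolute continuity

Let $g\in\mathcal D$ be $C^2$.

**(A1)** (Pesin; see [BP, PS2].) For almost every $x$, the set
$$W^-(x)=\{y:\limsup_{n\to+\infty}\tfrac1n\log d(g^nx,g^ny)<0\}$$
is an immersed $C^1$ manifold depending measurably on $x$. Its tangent space at $x$ is the sum of the Oseledets spaces with negative exponents. Any set of full volume has full Riemannian measure in $W^-(x)$ for almost every $x$. The same holds for $W^+(x)$, defined using $g^{-1}$.

**(A2)** [PS1] If $D_l(g)=M$, the local unstable leaves through a null subset of a transverse surface cover a set of zero volume.

### Generic properties

By Avila's theorem [A], smooth maps are dense in $\mathcal D$. For generic $f\in\mathcal D$, both $f$ and $f^{-1}$ have the following properties.

**(G1)** (Bochi–Viana [BV].) Along almost every orbit, the Oseledets splitting is trivial or dominated. Thus $\{\lambda_1>\lambda_2\}\subset\bigcup_lD_l(f)$ and $\{\lambda_2>\lambda_3\}\subset\bigcup_lD_l(f^{-1})$, modulo null sets.

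**(G2)** All periodic orbits are hyperbolic [R]. There is a dense forward orbit, and $M$ is the only homoclinic class (Bonatti–Crovisier [BC, Théorème 1.3]). In particular, the stable and unstable manifolds of every periodic orbit are dense.

**(G3)** If $P_l(f)=M$ for some $l$, then $\int\lambda_2\,dm\ne0$. Indeed, Baraviera and Bonatti [BB] show that the open condition $\int\log\|Df|_{E^c}\|\,dm\ne0$ is dense among such maps.

**(G4)** If $g_k\to f$ in $\mathcal D$ and $\varphi_k\to\varphi$ in $L^1(m)$, then
$$\mathbb E_{g_k}\varphi_k\to\mathbb E_f\varphi\ \text{ in }L^1,\qquad m\big(D_l(g_k)\,\triangle\, D_l(f)\big)\to0\ \text{ for every }l.$$
Here $\mathbb E_g\varphi=\lim_n\frac1n\sum_{i<n}\varphi\circ g^i$ is the Birkhoff average.

*Proof that (G4) is generic.* For continuous $\varphi$, the map $g\mapsto\mathbb E_g\varphi\in L^1$ is a pointwise limit of continuous maps. By Baire's theorem, its continuity points form a residual set. Apply this to a countable dense family of functions $\varphi$. The first assertion follows because each operator $\mathbb E_g$ has norm one.

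As $g\to f$, the set $D_l(g)$ eventually lies in any given neighborhood of $D_l(f)$, so $m(D_l(g)\setminus D_l(f))\to0$. Thus $g\mapsto m(D_l(g))$ is upper semicontinuous. The second assertion holds at its continuity points, which form a residual set. ∎

Finally, we use the **Poincaré–Miranda theorem**: a continuous map $F:\prod_{i=1}^n[a_i,b_i]\to\mathbb R^n$ has a zero if each $F_i$ is nonpositive on the face $t_i=a_i$ and nonnegative on the face $t_i=b_i$.

## 3. Bisaturated sets

**Proposition 1.** *If $f\in\mathcal D$ has a dense forward orbit, then every bisaturated set $K\ne M$ contains a periodic point.*

*Proof.* The points with dense forward orbit are dense in $M$ and lie outside $K$. So $K$ has empty interior.

**Step 1: locally, $K$ is a union of disjoint Lipschitz graphs.**

Centered at any point of $K$, choose coordinates $z=(z_1,z_2,z_3)\in[-20,20]^3$ as follows. At all points of $K$ in the chart, $E^u$ and $E^s$ are spanned by vectors $(1,*,*)$ and $(*,1,*)$ within $1/100$ of $e_1$ and $e_2$. Put $\pi z=(z_1,z_2)$ and $Q=[-5,5]^3$. Call $B=(-1,1)^3$ a *box*, and call the third direction *vertical*.

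Let $x\in K\cap Q$ and $|s|,|t|\le12$. Move from $x$ along its unstable leaf until $z_1$ has changed by $s$, then along a stable leaf until $z_2$ has changed by $t$. The endpoint $\Phi_x(s,t)$ lies in $K$, depends continuously on $(x,s,t)$, and satisfies
$$|\Phi_x(s,t)-x-(s,t,0)|\le(|s|+|t|)/100.\tag{1}$$
In particular,
$$|z_3-x_3|\le|\pi z-\pi x|\qquad\text{for }z=\Phi_x(s,t).\tag{2}$$

We claim that *if a path $\gamma:[0,1]\to K\cap Q$ joins $x$ to $x'$, then $|x'_3-x_3|\le|\pi x'-\pi x|$.*

Suppose instead that, say, $x'_3-x_3>|\pi x'-\pi x|$. Every $y$ near the midpoint of $x$ and $x'$ then satisfies
$$y_3-x_3>|\pi y-\pi x|,\qquad x'_3-y_3>|\pi x'-\pi y|.\tag{3}$$
On $[-12,12]^2\times[0,1]$ define
$$F(s,t,\tau)=\big(\pi z-\pi y,\ \ z_3-y_3+(2\tau-1)|\pi z-\pi y|\big),\qquad z=\Phi_{\gamma(\tau)}(s,t).$$
By (1), the first two coordinates of $F$ have the signs required by Poincaré–Miranda. By (2), (3) and the triangle inequality, the third is negative at $\tau=0$ and positive at $\tau=1$. So $F$ has a zero, and there $y=z\in K$. Thus $K$ contains a neighborhood of the midpoint. This contradiction proves the claim.

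For $x\in K\cap B$, take its path component in $K\cap Q$. Call the part lying over the square $(-1,1)^2$ the *plaque* of $x$. By (1) and Poincaré–Miranda, $\Phi_x([-3,3]^2)$ lies in $Q$ and its projection covers this square. By the claim, each plaque is therefore the graph of a 1-Lipschitz function on the square. Two distinct plaques of a box are disjoint, so one lies strictly above the other.

Fix finitely many boxes covering $K$. Every sufficiently small ball centered on $K$ lies in one of them, and coordinate distances are uniformly comparable to distances in $M$.

**Step 2: there are closed pseudo-orbits whose jumps stay in plaques.**

Write $x\sim_\delta x'$ if $x$ and $x'$ are joined by a path in $K$ of diameter less than $\delta$. A *$\delta$-chain* is a sequence in $K$ with $f(x_i)\sim_\delta x_{i+1}$. We show that for every $\delta>0$ there is a closed $2\delta$-chain.

A *whisker* based at $x\in K$ is a path $\gamma$ with $\gamma(0)=x$ and $\gamma((0,1])\cap K=\emptyset$. It is *straight* if it is a vertical segment in one of the boxes. Whiskers exist because $K\neq M$, and $f$ maps whiskers to whiskers.

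A whisker $\gamma$ based at $x$, of small diameter $d$, can be *straightened*. Let $P$ be the plaque of $x$ in a box containing a ball of fixed size about $x$. The connected set $\gamma((0,1])$ meets no plaque. So it lies on one side of $P$, say above, and it stays below every plaque that is above $P$. The vertical segment from $P$ to $\gamma(1)$ is therefore a straight whisker. Its base $x'$ satisfies $x\sim_{Cd}x'$, for a uniform constant $C$.

Fix $\varepsilon>0$ much smaller than $\delta$, than the boxes, and than $\max_M d(\cdot,K)$. Let $x_0$ be the base of a whisker. Shorten this whisker and then extend it slightly in the open set $M\setminus K$. This gives a whisker $\gamma_0$ at $x_0$, of diameter less than $\varepsilon$, ending at a point $y$ with dense forward orbit.

As long as $\operatorname{diam}\gamma_i<\varepsilon$, let $\gamma_{i+1}$ be a straightening of $f\circ\gamma_i$, and let $x_{i+1}$ be its base. The points $x_i$ form a $\delta$-chain, and $\gamma_i$ ends at $f^i(y)$. The orbit of $y$ leaves the $\varepsilon$-neighborhood of $K$. So the process stops at some $x_n$, $n\ge1$, which is the base of a straight whisker of diameter at least $\varepsilon$.

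Restart from $x_n$, and repeat. We obtain an infinite $\delta$-chain in which infinitely many terms are bases of straight whiskers of diameter at least $\varepsilon$. Infinitely many of these whiskers lie in the same box and point the same way, say upward. Among their bases choose $x_i$ and $x_j$, with $i<j$, at distance much smaller than $\varepsilon$.

These two points lie in the same plaque. Otherwise the upper plaque, being 1-Lipschitz, would cut the whisker rising from the lower one. Hence $x_j\sim_\delta x_i$, and $x_i,\dots,x_{j-1},x_i$ is a closed $2\delta$-chain.

**Step 3: closing.**

Use an adapted metric, so that $\|Df|_{E^s}\|\le\theta<1$ on $K$. Fix a small $\sigma>0$, and let $W^s_\sigma(x)$ be the stable arc of radius $\sigma$ about $x$.

Suppose that $x\sim_{2\delta}x'$, with $\delta$ small. The arcs $W^s_\sigma(x)$ and $W^s_\sigma(x')$, and the local unstable leaves through them, all lie in one plaque. Identify this plaque with the square by $\pi$. Unstable leaves are then almost parallel to the first axis, and stable leaves to the second. If $\delta$ is small enough in terms of $\sigma$, the local unstable leaf of each point of $W^s_{\theta\sigma}(x)$ therefore crosses $W^s_\sigma(x')$ exactly once. Sliding along unstable leaves gives a continuous map $W^s_{\theta\sigma}(x)\to W^s_\sigma(x')$.

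Take a closed $2\delta$-chain $x_0,\dots,x_n=x_0$ and compose the maps
$$W^s_\sigma(x_i)\xrightarrow{\ f\ }W^s_{\theta\sigma}(f x_i)\xrightarrow{\ \text{slide}\ }W^s_\sigma(x_{i+1}).$$
The result is a continuous self-map of a compact interval, so it has a fixed point $z$. Since $f$ maps unstable leaves to unstable leaves, $z\in W^u(f^nz)$. Thus $f^{-n}$ preserves the complete leaf $W^u(z)\subset K$. Some power of $f^{-n}$ is a contraction of this leaf, and its fixed point is a periodic point in $K$. ∎

**Corollary 2.** *If $f$ satisfies (G2), it has no bisaturated set other than $M$.*

*Proof.* A bisaturated set $K\ne M$ would contain a hyperbolic periodic point $p$. Since $\dim M=3$ and $f$ preserves volume, the stable or the unstable manifold of $p$ is one-dimensional. That manifold is a strong leaf, so it and its iterates lie in $K$. Their union is dense by (G2), a contradiction. ∎

## 4. Smooth approximations

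Let $g\in\mathcal D$ be $C^2$. Let $X_g$ be the set of points that are recurrent in both time directions, and at which the forward and backward Birkhoff averages of every continuous function exist and agree. This set is invariant and has full volume.

Call $x\in X_g$ *typical* if $W^-(x)$ and $W^+(x)$ are manifolds as in (A1), and $X_g$ has full measure in both. The typical points also form an invariant set of full volume. Write $K_g(x)$ for the closure of the orbit of $x$.

**Lemma 3.** *Let $x\in D_l(g)$ be typical. Then $K_g(x)$ contains $W^-(x)$ and the unstable leaf of each of its own points. If $x\in P_l(g)$, then $K_g(x)$ is bisaturated.*

*Proof.* A dense set of points $z\in W^-(x)$ is forward recurrent, and for these points $z\in\omega(z)=\omega(x)$. So $W^-(x)\subset K_g(x)$. Likewise $W^u(x)\subset W^+(x)\subset K_g(x)$.

Apply this at every point of the orbit of $x$. By continuity of local leaves, $K_g(x)$ contains the unstable leaf of each of its points. If $x\in P_l(g)$, the same argument applies to stable leaves. ∎

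From now on, fix $f$ such that $f$ and $f^{-1}$ satisfy (G1)–(G4). Fix also smooth maps $g_k\to f$ in $\mathcal D$.

**Corollary 4.** *Suppose that, for infinitely many $k$, we are given a typical point $x_k\in P_l(g_k)$. Then $P_l(f)=M$, and the sets $K_{g_k}(x_k)$ converge to $M$ in the Hausdorff metric.*

*Proof.* Any Hausdorff limit of these sets is $f$-invariant and lies in $P_l(f)$. It is bisaturated by Lemma 3 and continuity of local leaves. By Corollary 2, it equals $M$. ∎

**Lemma 5.** *Suppose that $0<a<m(D_l(f)\cap\{\lambda_2<0\})$. Then $D_l(f)=M$. Moreover, there is $r>0$ such that, for every large $k$, some $g_k$-invariant set $H_k$ has the following properties:*

* *$m(H_k)>a$;*
* *$H_k$ contains almost every point of some ball of radius $r$;*
* *$\mathbb E_{g_k}\varphi$ is constant on $H_k$ for every continuous $\varphi$.*

*Proof.* **Step 1: contraction persists.** For a multiple $N$ of $l$, put $\psi_g=\log\|Dg^N|_{E^{cs}}\|$ on $D_l(g)$ and $\psi_g=0$ elsewhere. Let
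$$A_g=\{\mathbb E_g\psi_g<-1\}\subset D_l(g).$$
As $N\to\infty$, the functions $\psi_f/N$ converge in $L^1$ to the invariant function $\lambda_2\mathbf 1_{D_l(f)}$. Hence so do their Birkhoff averages, and we can fix $N$ with $m(A_f)>a$.

By the second part of (G4) and continuity of the splitting, $\psi_{g_k}\to\psi_f$ in $L^1$. By the first part, $m(A_{g_k})>a$ for large $k$. Below, $g=g_k$ with $k$ large.

**Step 2: stable discs of uniform size.** Extend the splitting of $f$ continuously to a neighborhood of $D_l(f)$, and let $\mathcal C$ be a sufficiently narrow cone field about $E^{cs}$. Over $D_l(f)$, the map $Df^{-N}$ sends $\mathcal C$ strictly into itself. By continuity there is $\rho>0$, independent of $k$, such that
$$Dg^{-N}v\in\mathcal C,\qquad |Dg^{-N}v|\ge e^{-\psi_g(x)-1/2}\,|v|\tag{4}$$
whenever $x\in D_l(g)$ and $v\in\mathcal C$ is based within distance $\rho$ of $g^Nx$.

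For almost every $x\in A_g$, both exponents along $E^{cs}$ are negative. So $W^-(x)$ is a surface tangent to $E^{cs}$ at $x$. Let $R(x)\in(0,\rho]$ be the supremum of the radii at most $\rho$ for which the closed intrinsic ball about $x$ in $W^-(x)$ is compact and tangent to $\mathcal C$. Pulling such a ball back from $g^Nx$ and using (4) gives
$$R(x)\ge\min\{\rho,\ e^{-\psi_g(x)-1/2}R(g^Nx)\}.$$

Suppose that $R<\rho$ along the whole orbit of $x$. Then $S=\prod_{j=0}^{N-1}R\circ g^j$ satisfies $S\circ g\le e^{\psi_g+1/2}S$ along that orbit. Since $x\in A_g$, this forces $S(g^nx)\to0$. But $S$ is positive and measurable, so by Poincaré recurrence this happens only on a null set.

Hence almost every orbit in $A_g$ contains a typical point $x$ with $R(x)=\rho$. Call such a point *good*.

**Step 3: balls of uniform size.** Let $x$ be good, and let $\Delta\subset W^-(x)$ be the intrinsic ball of radius $\rho/2$ about $x$. By Lemma 3, $\Delta$ and the unstable leaves through it lie in $K_g(x)\subset D_l(g)$.

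In a chart of uniform size at $x$, adapted to the splitting, $\Delta$ contains an almost horizontal graph over a square of uniform size. The local unstable leaves through this graph form a continuous family of almost vertical curves. By Poincaré–Miranda they cover a ball $B(x,r)$, with $r>0$ independent of $x$ and $k$.

Thus $D_l(g_k)$ contains an $r$-ball for all large $k$. Passing to the limit, so does $D_l(f)$. This set is closed and invariant, and $f$ has a dense orbit, so $D_l(f)=M$. Consequently $D_{2l}(g)=M$, and (A2) applies to $g$.

**Step 4: the Hopf argument.** For good $x$, let $H(x)$ be the invariant set of points of $X_g$ at which all continuous functions have the same Birkhoff averages as at $x$. Forward averages are constant on $\Delta$, so $H(x)$ contains almost every point of $\Delta$. Backward averages are constant on unstable leaves, so by (A2) it contains almost every point of $B(x,r)$.

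Choose finitely many nonempty open sets $V_i$ such that every $r$-ball contains one of them. For each pair $i,j$ there is $n$ with $f^n(V_i)\cap V_j\ne\emptyset$. These finitely many open conditions also hold for $g_k$ when $k$ is large. So any two of the invariant sets $H(x)$ intersect, and therefore coincide. Their common value $H_k$ contains almost every point of $A_{g_k}$ and has the required properties. ∎

## 5. Proof of the theorem

We use the following criterion.

$(*)$ *Suppose that for every $a<1$ and all large $k$ there is a set of measure greater than $a$ on which $\mathbb E_{g_k}\varphi$ is constant for each continuous $\varphi$. Then $f$ is ergodic.*

Indeed, the hypothesis gives $\mathbb E_{g_k}\varphi\to\int\varphi\,dm$ in $L^1$. By (G4), $\mathbb E_f\varphi=\int\varphi\,dm$.

Assume that the exponents of $f$ do not all vanish almost everywhere.

**Case 1: $m(P_l(f))>0$ for some $l$.** By (G4), $m(P_l(g_k))>0$ for large $k$. Corollary 4 gives $P_l(f)=M$, and hence $P_{2l}(g_k)=M$ for large $k$. By (G3), after inverting $f$ and the $g_k$ if necessary, $\int\lambda_2\,dm<0$.

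Lemma 5 now provides sets $H_k$ and balls $B_k$ of a fixed radius. Almost every point whose $g_k$-orbit meets $B_k$ belongs to $H_k$. If $m(H_k)<1$ for infinitely many $k$, we could choose typical points $x_k\in P_{2l}(g_k)$ whose orbits avoid $B_k$. This contradicts Corollary 4. So $m(H_k)=1$ for large $k$, and $f$ is ergodic by $(*)$.

The exponents are therefore constant almost everywhere, and $\lambda_1>0>\lambda_2>\lambda_3$. The Oseledets splitting agrees almost everywhere with the global dominated splitting $E^u\oplus E^c\oplus E^s$.

**Case 2: $m(P_l(f))=0$ for every $l$.** By (G1), after inverting if necessary, $m(D_l(f))>0$ for some $l$. Each set $D_l(f)\cap D_j(f^{-1})$ lies in $P_{lj}(f)$ and is therefore null. By (G1) again,
$$\lambda_2=\lambda_3=-\lambda_1/2<0\quad\text{almost everywhere on }D_l(f).$$

Lemma 5 gives $D_l(f)=M$. The displayed relation thus holds almost everywhere on $M$, and Lemma 5 applies with every $a\in(0,1)$. By $(*)$, $f$ is ergodic. Its exponents are nonzero, and its Oseledets splitting agrees almost everywhere with the global dominated splitting $E^u\oplus E^{cs}$.

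In both cases $D_l(f)=M$, so $f$ is coarsely partially hyperbolic. ∎
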